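\documentclass[reqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal regularity for spectral fluctuations of Schr\"odinger operators with a random decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breuer, Grinshpon and White found three critical decay exponents, $1/2$, $1/4$ and $1/6$, for polynomial linear statistics of the discrete Schr\"odinger operator with potential $n^{-\alpha}X_n$. Their theorem was later extended to analytic test functions. We prove it for test functions which, inside the band, are respectively of bounded variation, in $H^1$, and in $H^{3/2}$. The two Sobolev conditions are optimal. When the band edges are included, the last two cases hold on the H\"older class $C^\beta$ exactly when $\beta>5/4$ and $\beta>2$. The first case contains a joint central limit theorem for the eigenvalue counting function at all energies inside the band, with anomalous covariances at the center and at opposite energies. Above the critical exponents we prove almost sure convergence for absolutely continuous test functions, which settles a conjecture of Mashiko, Marui, Maruyama and Nakano.
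\end{abstract}

\section{Introduction}

This paper asks how regular a test function must be for the fluctuation theory of Schr\"odinger operators with a random decaying potential to apply to it. The operator acts on $\ell^2(\N)$ by
\[
(Hu)_n=u_{n-1}+u_{n+1}+V_nu_n,\qquad u_0=0,\qquad V_n=\lambda_nX_n,\qquad \lambda_n=n^{-\alpha}.
\]
Here $\alpha>0$, and the $X_n$ are independent copies of a real random variable $X$ with $\E X=0$, $\E X^2=\eta^2>0$ and $|X|\le A$. We write $H_N$ for the restriction of $H$ to $[1,N]$ and study
\[
S_N(f)=\Tr f(H_N)-\E\Tr f(H_N)
\]
for real functions $f$ on $[-R,R]$, where $R=2+A$.

The spectrum of $H$ in the band $[-2,2]$ changes from pure point to absolutely continuous as $\alpha$ crosses $1/2$ \cite{Simon,DSS,KLS}. The local eigenvalue statistics of this and related models change at the same point \cite{KS,KVV,KN}. On the global scale, Breuer, Grinshpon and White \cite{BGW} discovered that the transition depends on the test function. For a polynomial $P$, the critical exponent is $1/2$ in general, $1/4$ if $P$ is even, and $1/6$ on a hyperplane of odd polynomials. Up to the critical exponent $S_N(P)$ is asymptotically Gaussian, and beyond it $S_N(P)$ converges almost surely.

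The strongest extension known to us is due to Mashiko, Marui, Maruyama and Nakano \cite{MMMN}, who treat power series with radius of convergence greater than $R$. In the second and third cases they obtain supercritical convergence in probability, and they conjecture that it holds almost surely. They also leave indicator functions open. For a continuum model, Nakano \cite{Nakano} proved a central limit theorem for the counting function, following Killip \cite{Killip}, and raised the problem of the size of the fluctuations for smooth compactly supported test functions.

To state our results we need three classes of functions. Let $\nu(E)=(\pi\sqrt{4-E^2})^{-1}$ for $|E|<2$ and $\nu(E)=0$ otherwise, and put
\[
L(f)=\int\nu\,df,\qquad G_j=G_j(N)=\sum_{n=1}^Nn^{-2j\alpha},\qquad \beta_j=\frac{3j-1}4 .
\]
The hyperplane of \cite{BGW} is $\{L=0\}$. Let $\cB_1$ consist of the right-continuous functions of bounded variation with $\int|4-E^2|^{-1/2}|df(E)|<\infty$.

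For absolutely continuous $f$, let $h_f(k)=\frac2\pi\sin k\,f'(2\cos k)$, $0<k<\pi$. Functions on $(0,\pi)$ are extended by zero to the circle of length $2\pi$. Fix $0\le\chi\in C_c^\infty(\frac12,2)$ with $\sum_{r\in\Z}\chi(2^rx)=1$ for $x>0$, and set
\[
\chi_\rho(k)=\chi(\rho^{-1}\sin k),\qquad [h]_\rho^2=\sum_{m\in\Z}(\rho^{-1}+|m|)\,|\hat h(m)|^2 .
\]
Define
\begin{align*}
\|f\|_{(2)}&=\Big(\int_{-2}^2\frac{f'(E)^2\,dE}{(4-E^2)^{3/2}}\Big)^{1/2}+\int_{2<|E|<R}\frac{|f'(E)|\,dE}{(|E|-2)^{5/4}},\\
\|f\|_{(3)}&=\sum_{\rho=1,\frac12,\frac14,\dots}\rho^{-3}[\chi_\rho h_f]_\rho+\int_{2<|E|<R}\frac{|f'(E)|\,dE}{(|E|-2)^{2}} .
\end{align*}
For $j=2,3$, let $\cB_j$ consist of the sums $f=P+f_0$, where $P$ is a polynomial and $f_0$ is absolutely continuous with $\|f_0\|_{(j)}<\infty$. Then $\cB_3\subset\cB_2\subset\cB_1$. By Lemma \ref{lem:class} below, an absolutely continuous $f$ lies in $\cB_j$ as soon as
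\begin{equation}\label{eq:simple}
f\in H^{j/2}_{\rm loc}(-2,2),\quad\text{and $f$ is $C^\beta$ near $\pm2$ for some }\beta>\beta_j .
\end{equation}

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[a)] $j=1$ and $f\in\cB_1$;
\item[b)] $j=2$, $f\in\cB_2$ and $L(f)=0$ (for instance, $f$ is even);
\item[c)] $j=3$, $f\in\cB_3$ is odd and $L(f)=0$.
\end{enumerate}
(i) If $0<\alpha\le\frac1{2j}$, then $S_N(f)/\sqrt{G_j}\overset{d}{\longrightarrow}N(0,\sigma_j(f)^2)$ and $\Var S_N(f)/G_j\to\sigma_j(f)^2$, where $\sigma_j(f)<\infty$ is given by \eqref{eq:s1}--\eqref{eq:s3}.

\noindent(ii) If $\alpha>\frac1{2j}$, then $\Var S_N(f)$ is bounded. If $f$ is absolutely continuous, as it always is in b) and c), then $S_N(f)$ converges almost surely and in $L^2$.
\end{theorem}

The variances are as follows. Let $\mathsf M=\big(\frac1\pi\int_0^\pi(1+\cos^2\varphi)^{-1/2}d\varphi\big)^{-1}$, the arithmetic-geometric mean of $1$ and $\sqrt2$. Then
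\begin{equation}\label{eq:s1}
\begin{gathered}
\sigma_1(f)^2=\eta^2\iint\Gamma(E,E')\,\nu(E)\nu(E')\,df(E)\,df(E'),\\
\Gamma(E,E')=\begin{cases}
3/2& E=E'\ne0,\\
\sqrt6-3/2&E=-E'\neq0,\\
\mathsf M^2&E=E'=0,\\
\mathsf M^2/\sqrt2&\text{exactly one of $E,E'$ is }0,\\
1&\text{otherwise.}
\end{cases}
\end{gathered}
\end{equation}
For continuous $f$ this is $\eta^2L(f)^2$, as in \cite{BGW}. Next, if $f_e$ is the even part of $f$,
\begin{equation}\label{eq:s2}
\sigma_2(f)^2=\frac{f_e'(2)^2}{16}\Var(X^2)+\frac{\eta^4}{2\pi}\int_{-2}^2\frac{\big(f_e'(E)-\frac12f_e'(2)E\big)^2}{(4-E^2)^{3/2}}\,dE .
\end{equation}
Finally, with $c_m=\frac1\pi\int_0^\pi f'(2\cos k)\cos mk\,dk$ and $K_s=\sum_{r\ge s}\big(\sum_{l\ge r}c_{2l+2}\big)$,
\begin{equation}\label{eq:s3}
\begin{split}
\sigma_3(f)^2={}&\Var\Big(K_0\big(\tfrac13X^3-\eta^2X\big)+\tfrac14\eta^2f''(2)X\Big)\\
&+\sum_{s\ge1}K_s^2\Big(2\eta^2\Var(X^2)+2(\E X^3)^2+4(s-1)\eta^6\Big).
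\end{split}
\end{equation}
Derivatives at $\pm2$ of $f=P+f_0$ mean those of $P$. This is unambiguous, because a polynomial with finite $\|\cdot\|_{(j)}$ has vanishing derivatives of orders $1,\dots,j-1$ at $\pm2$.

Neither condition in \eqref{eq:simple} can be relaxed. Say that $f$ is of \emph{type $j$} if $f(-x)=(-1)^jf(x)$ and $L(f)=0$.

\begin{theorem}\label{thm:sharp}
Let $j\in\{2,3\}$ and $0<\alpha\le\frac1{2j}$.
\begin{enumerate}
\item[a)] Let $\mathcal X$ be a Banach space, continuously embedded in $C[-R,R]$, such that $S_N(f)/\sqrt{G_j}$ is tight for each $f\in\mathcal X$. Let $I\subset(0,2)$ be a compact interval. Then $\|f\|_{H^{j/2}}\le C_{I,\mathcal X}\|f\|_{\mathcal X}$ for all smooth $f\in\mathcal X$ of type $j$ supported in $I\cup(-I)$. In particular, no $H^s$ with $s<j/2$ can replace $H^{j/2}$ in \eqref{eq:simple}.
\item[b)] There is an $f\in C^{\beta_j}[-R,R]$ of type $j$ for which $S_N(f)/\sqrt{G_j}$ is not tight.
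\end{enumerate}
\end{theorem}

\begin{rem}
By \eqref{eq:s2}, $\sigma_2(f)>0$ unless $f_e$ agrees on $[-2,2]$ with a polynomial of degree at most $2$. By \eqref{eq:s3}, $\sigma_3(f)>0$ for odd $f$ unless $f$ agrees there with a polynomial of degree at most $5$. The degenerate polynomials are classified in \cite{BGW}.
\end{rem}

\begin{rem}
For even $f$, the condition that $\cB_2$ imposes inside the band is exactly the finiteness of \eqref{eq:s2}. For odd $f$, the class $\cB_3$ matches the finiteness of \eqref{eq:s3} away from $\pm2$, but at $\pm2$ we show it to be optimal only in the H\"older scale. We do not claim that $\cB_1$, or the conditions outside the band, are the weakest possible. We keep the assumption of \cite{BGW,MMMN} that $X$ is bounded.
\end{rem}

The proof replaces path counting by an analysis of the Pr\"ufer phase, as in \cite{KLS,Killip,Nakano}. We cut $\N$ into blocks of about one localization length and bound the martingale increment of $S_N(f)$ across each block. At one energy this increment is of order one. The smaller rates in b) and c) come from cancellation between energies. We capture it by a monotonicity estimate (Lemma \ref{lem:smooth}), in the spirit of Kato's smoothness estimates \cite{Kato}, which loses no derivatives. The passage from polynomials to their closure by a variance bound is standard; see, for example, \cite{ST}. The exceptional values of $\Gamma$ at $E=0$ reflect the band center anomaly of Kappus--Wegner \cite{KW} and Derrida--Gardner \cite{DG}, whose invariant phase density reappears in Section \ref{sec:bv}.

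For the stationary Anderson model ($\alpha=0$), central limit theorems for various classes of test functions are given in \cite{KP,PS,GW,Dolai}. The normalization there is $\sqrt{\text{volume}}$, and the cancellation just described is not needed.

Section 2 reduces both theorems to four propositions. Section 3 contains the estimates on the phase, and Section 4 uses them to prove the propositions.

\section{Variance bounds and polynomial approximation}

We write $\|\cdot\|$ for the $L^2$ norm of a random variable, $\sd$ for its standard deviation, and $\cF_n=\sigma(X_1,\dots,X_n)$. Unless stated otherwise, $C,c>0$ depend only on $\alpha$, the law of $X$, and fixed cutoff functions. If $\cN_N(E)$ is the number of eigenvalues of $H_N$ in $[E,\infty)$, then
\begin{equation}\label{eq:count}
\Tr f(H_N)=Nf(-R)+\int\cN_N\,df .
\end{equation}
Cutting the bond between two neighboring sites is a perturbation with one positive and one negative eigenvalue. It therefore changes $\cN_N$ by at most $1$, and $\Tr f(H_N)$ by at most $\int|df|$.

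\begin{propos}\label{p:as}
If $f$ is absolutely continuous and $\sup_N\|S_N(f)\|<\infty$, then $S_N(f)$ converges almost surely and in $L^2$.
\end{propos}

\begin{propos}\label{p:count}
For $|E|<2$ we have $\Var\cN_N(E)\le CG_1/(4-E^2)$. For $2<|E|\le R$ and $j=1,2,3$ we have $\Var\cN_N(E)\le CG_j(|E|-2)^{-2\beta_j}$.
\end{propos}

\begin{propos}\label{p:var}
Let $\alpha\le\frac12$, $j\in\{2,3\}$ and $\|f\|_{(j)}<\infty$, with $f$ odd if $j=3$. Then
\[
\Big\|S_N(f)-L(f)\sum_{n\le N}V_n\Big\|\le C\|f\|_{(j)}\sqrt{G_j}.
\]
\end{propos}

\begin{propos}\label{p:bv}
Part (i) of Theorem \ref{thm:main} holds in case a).
\end{propos}

We also need two elementary lemmas. Note first that if $\|f\|_{(3)}<\infty$, then
\begin{equation}\label{eq:K}
K_s=-\frac1{4\pi}\int_0^\pi\psi_f(k)\cos2sk\,dk,\qquad \psi_f(k)=\frac{f'(2\cos k)}{\sin^2k},\qquad\|\psi_f\|_1\le C\|f\|_{(3)} .
\end{equation}
Indeed, the integral expression tends to $0$ as $s\to\infty$, and its second difference in $s$ is $c_{2s+2}$. In particular the sums defining $K_s$ converge on $\cB_3$.

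\begin{lemma}\label{lem:poly}
If a polynomial $P$ satisfies b) or c) of Theorem \ref{thm:main}, then $\Var S_N(P)=O(G_j)$ and part (i) holds for $P$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[Sections 3 and 4]{BGW}. Up to a bounded error, $\Tr P(H_N)$ is a finite sum $\sum_dT_d$, where $T_d$ is the sum of $N$ translates of a fixed homogeneous polynomial of degree $d$ in finitely many $V_n$. One has $\Var T_d=O(G_d)$. If $G_d\to\infty$, then $(T_d-\E T_d)/\sqrt{G_d}$ is asymptotically normal with variance $\lim\Var T_d/G_d$. It remains to compute $T_1,T_2,T_3$.

Their coefficients can be read off from the free operator $\Delta$ on $\Z$, perturbed by a finitely supported $V$. Let $z=\zeta+\zeta^{-1}$, $|\zeta|<1$, and $\gamma=\zeta/(1-\zeta^2)$. Then $(z-\Delta)^{-1}_{nm}=\gamma\zeta^{|n-m|}$, and
\[
\Tr\big(P(\Delta+V)-P(\Delta)\big)=\sum_{d\ge1}\frac1{2\pi id}\oint P'(z)\Tr\big(V(z-\Delta)^{-1}\big)^d\,dz .
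\]
For $d\le3$, an ordered $d$-tuple of sites of diameter $s$ thus has coefficient $K_s^{(d)}/d$, where $K^{(d)}_s$ is the constant term of the Laurent series $P'(\zeta+\zeta^{-1})\gamma^{d-1}\zeta^{2s}$. This gives $T_1=L(P)\sum V_n$, $K_s^{(2)}=\sum_{l\ge s}c_{2l+1}$ and $K_s^{(3)}=K_s$.

In particular $T_2$ depends only on $P_e$, and for $\alpha\le\frac14$,
\[
\Var T_2/G_2\to\tfrac14(K_0^{(2)})^2\Var(X^2)+\eta^4\sum_{s\ge1}(K^{(2)}_s)^2 .
\]
Here $K_0^{(2)}=P_e'(2)/2$. Comparing differences in $s$, we find for $s\ge1$ that
\[
K^{(2)}_s=-\frac1{2\pi}\int_0^\pi\frac{P_e'(2\cos k)-P_e'(2)\cos k}{\sin k}\,\sin2sk\,dk .
\]
The quotient is odd about $\pi/2$, so Parseval's identity gives \eqref{eq:s2}. Next,
\[
T_3=\frac{K_0}3\sum_nV_n^3+\sum_{s\ge1}K_s\sum_n\Big(V_n^2V_{n+s}+V_nV_{n+s}^2+2\sum_{0<r<s}V_nV_{n+r}V_{n+s}\Big).
\]
Write $X_n^2=\eta^2+(X_n^2-\eta^2)$ in the second sum. The terms then depending on one, two and three sites are mutually uncorrelated. For odd $P$ we have $K_0+2\sum_{s\ge1}K_s=\sum_{m\ge1}m^2c_{2m}=P''(2)/4$, and \eqref{eq:s3} follows.
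\end{proof}

\begin{lemma}\label{lem:class}
Let $j\in\{2,3\}$. An absolutely continuous function satisfying \eqref{eq:simple} is in $\cB_j$. If $\|f\|_{(j)}<\infty$, there are polynomials $P_r$, odd if $f$ is odd, with $\|f-P_r\|_{(j)}\to0$.
\end{lemma}

\begin{proof}
We may take $\beta<j$. After subtracting a polynomial, $|f^{(l)}(E)|\le C_f|4-E^2|^{\beta-l}$ near $\pm2$ for $1\le l<j$. The integrals in $\|f\|_{(j)}$ then converge. For $j=3$, the inequality $[h]_\rho^2\le C(\rho^{-1}\|h\|_2^2+\rho\|h'\|_2^2)$ gives $\rho^{-3}[\chi_\rho h_f]_\rho=O(\rho^{2\beta-4})$ for small $\rho$, which is summable. The same computation gives $\|f\|_{(j)}\le C\|q\|_{C^1}$ when $f'=(4-E^2)^2q$.

Multiplication by $\chi_\rho$ is bounded for $[\,\cdot\,]_\rho$, uniformly in $\rho$, by interpolation between $L^2$ and $H^1$. Cutting off $f'$ near $\pm2$ and mollifying therefore reduces the second claim to the case where $f'$ is smooth and vanishes near $\pm2$. Now approximate $q$ by polynomials in $C^1$. The seminorms are invariant under reflection, so we may take odd parts.
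\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:count}, Proposition \ref{p:count} and Minkowski's inequality, $\Var S_N(f)=O(G_1)$ on $\cB_1$. In cases b) and c), write $f=(P-L(P)x)+(f_0-L(f_0)x)$, with $P$ and $f_0$ odd in case c), and recall that $S_N(x)=\sum V_n$. For $\alpha\le\frac12$, Lemma \ref{lem:poly} and Proposition \ref{p:var} give $\Var S_N(f)=O(G_j)$. Part (ii) now follows in all cases from Proposition \ref{p:as}.

Part (i) of a) is Proposition \ref{p:bv}. For b) and c), choose $P_r\to f_0$ as in Lemma \ref{lem:class} and let $f_r=P+P_r-L(P+P_r)x$. By Proposition \ref{p:var},
\[
\sup_N\|S_N(f)-S_N(f_r)\|/\sqrt{G_j}\le C\|f_0-P_r\|_{(j)}\to0 .
\]
Since (i) holds for each $f_r$, we only need $\sigma_j(f_r)\to\sigma_j(f)<\infty$. The seminorm $\sigma_j$ vanishes on $x$, so Lemma \ref{lem:poly} and Proposition \ref{p:var} give $\sigma_j(P_r-P_{r'})\le C\|P_r-P_{r'}\|_{(j)}$. Let $r'\to\infty$, using Fatou's lemma and, for $j=3$, \eqref{eq:K}. We obtain $\sigma_j(f_r-f)\le C\|P_r-f_0\|_{(j)}$.
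\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $t\in\N$, the sets $\{f:\sup_N\mathbb P(|S_N(f)|>t\sqrt{G_j})\le\frac14\}$ are closed and cover $\mathcal X$. By Baire's theorem one of them contains a ball. Taking differences, we get $\mathbb P(|S_N(f)|>C_{\mathcal X}\|f\|_{\mathcal X}\sqrt{G_j})\le\frac12$ for all $f$ and $N$. Theorem \ref{thm:main} then yields
\begin{equation}\label{eq:ubp}
\sigma_j(f)\le C'_{\mathcal X}\|f\|_{\mathcal X}\qquad\text{for smooth $f\in\mathcal X$ of type $j$.}
\end{equation}

a) For $j=2$, use \eqref{eq:s2}. For $j=3$ we have $\sigma_3(f)^2\ge c\sum_{s\ge2}sK_s^2$. Up to a constant, the $K_s$ are the Fourier coefficients of the even $\pi$-periodic function $\psi_f$. As $\psi_f$ vanishes on a fixed interval, restricting its Fourier series there gives $K_0^2+K_1^2\le C_I\sum_{s\ge2}K_s^2$. So $\sigma_3(f)$ controls $\|\psi_f\|_{H^{1/2}}$, and hence $\|f\|_{H^{3/2}}$. For the last assertion, let $\frac12<s<\frac j2$ and take for $\mathcal X$ the $H^s$ functions of type $j$ supported in $I\cup(-I)$, where $L(f)=-\int f\nu'$. The inequality fails on this space.

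b) Suppose not. Then \eqref{eq:ubp} holds with $\mathcal X$ the space of $C^{\beta_j}$ functions of type $j$. Take $0\ne\phi\in C_c^\infty(1,2)$, put $f_n(x)=\sum_{r=1}^n4^{-r\beta_j}\phi(4^r(2-x))$ for $x\ge0$, and extend with parity $(-1)^j$. The functions $f_n-L(f_n)x$ are bounded in $\mathcal X$. If $j=2$, each bump contributes at least a fixed positive amount to \eqref{eq:s2}. If $j=3$, the $\psi_{f_n}$ are uniformly bounded, and each bump contributes at least a fixed positive amount to the scale invariant integral $\iint|\psi_{f_n}(k)-\psi_{f_n}(k')|^2|k-k'|^{-2}$. This integral is at most $C\sum sK_s^2$, and $K_1$ is bounded. In both cases $\sigma_j(f_n)\to\infty$, contradicting \eqref{eq:ubp}.
\end{proof}

\section{Phase calculations}

\subsection{The phase and its block increments}

For $0<\re k<\pi$ and $\im k\ge0$, let $\zeta=e^{ik}$, $z=2\cos k$ and $\gamma=i/(2\sin k)$. With $p_n=\det(z-H_n)$, $p_0=1$ and $p_{-1}=0$, define
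\[
g_n=\frac1{\zeta^{-1}-p_{n-2}/p_{n-1}}=\gamma(1-w_n),\qquad b_n=V_n\gamma,\qquad\xi_n=-\log(1-V_ng_n),
\]
using the principal logarithm. Both $g_n$ and $w_n$ are $\cF_{n-1}$-measurable. If $\im k>0$, then $\im z<0$, and the resolvent entry $p_{n-2}/p_{n-1}$ has nonnegative imaginary part. Hence $\im(1/g_n)\le-\sin\re k$, and
\begin{equation}\label{eq:gbound}
\im g_n\ge0,\qquad |g_n|,\ \Big|\frac{g_n}{1-V_ng_n}\Big|\le\frac1{\sin\re k}.
\end{equation}
Thus $g_n$ and $\xi_n$ are analytic up to the real axis. The recursion $p_n=(z-V_n)p_{n-1}-p_{n-2}$ gives $g_1=\zeta$ and
\begin{equation}\label{eq:rec}
g_{n+1}=\zeta+\frac{\zeta^2g_n}{1-V_ng_n},\qquad w_{n+1}=\zeta^2\Big(w_n-\frac{b_n(1-w_n)^2}{1-b_n(1-w_n)}\Big).
\end{equation}
Two solutions with the same $V_n$ satisfy
\begin{equation}\label{eq:diff}
g_{n+1}-g'_{n+1}=\frac{\zeta^2(g_n-g_n')}{(1-V_ng_n)(1-V_ng_n')} .
\end{equation}
For real $k$ we put $t_n=V_n/(2\sin k)$ and $\tau_n=\E t_n^2$. Then $b_n=it_n$, and \eqref{eq:rec} shows that $w_n=e^{i\varphi_n}$, where $\varphi_1=2k$ and $\varphi_{n+1}=\varphi_n+2k+2\im\xi_n$. So $\varphi_n/2$ is the usual Pr\"ufer phase.

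\begin{lemma}\label{lem:phase}
For real $k$, $|\pi\cN_N(2\cos k)-(N+1)k-\im\sum_{n\le N}\xi_n|\le2\pi$. For real or complex $k$, changing $V_1,\dots,V_m$ changes $\im\sum_{m<n\le N}\xi_n$ by at most $4\pi$.
\end{lemma}

\begin{proof}
We have $1-V_ng_n=\zeta g_np_n/(g_{n+1}p_{n-1})$. If $E_l$ are the eigenvalues of $H_N$ and $\im k>0$, it follows that
\[
\im\sum_{n\le N}\xi_n=-(N+1)\re k-\sum_l\arg(z-E_l)+\arg g_{N+1},
\]
with $\arg(z-E_l)\in(-\pi,0)$ and $\arg g_{N+1}\in(0,\pi)$. The branch is checked by letting $\im k\to\infty$. Letting $\im k\downarrow0$ gives the first claim. For the second, subtract the same identity for $m$. The function $x\mapsto\arg(z-x)$ has total variation $\pi$. Cutting the bond $(m,m+1)$ therefore shows that the difference is within $2\pi$ of a quantity independent of $V_1,\dots,V_m$.
\end{proof}

Suppose $\N$ is divided into consecutive intervals, called blocks, and let $B^-$ and $B^+$ be the neighbors of a block $B$. Let primes denote quantities computed after the $X_n$ with $n\in B$ are replaced by independent copies, and set
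\[
u_B(k)=\E\Big[\im\sum_{\max B^+<n\le N}(\xi_n-\xi'_n)\,\Big|\,\cF_{\max B}\Big].
\]
This is a harmonic function of $k$, and $|u_B|\le4\pi$ by Lemma \ref{lem:phase}. Terms involving a missing block are zero.

\begin{lemma}\label{lem:block}
Let $y_n(k)$ be real, locally bounded and $\cF_{n-1}$-measurable. Let $Z=\sum_{n\le N}(\im\xi_n-V_ny_n)$, and let $Z_B$ be the part of this sum with $n\in B$. Put $D_B=\E[Z|\cF_{\max B}]-\E[Z|\cF_{\min B-1}]$. For every finite signed measure $\mu$ compactly supported in $(0,\pi)$, we have $\Var\int Z\,d\mu=\sum_{\min B\le N}\|\int D_B\,d\mu\|^2$ and
\[
\Big\|\int D_B\,d\mu\Big\|\le2\sd\int Z_B\,d\mu+2\sd\int Z_{B^+}\,d\mu+\Big\|\int u_B\,d\mu\Big\| .
\]
\end{lemma}

\begin{proof}
The $D_B$ are martingale differences, and $D_B=\E[Z-Z'|\cF_{\max B}]$. Terms before $B$ cancel. The terms $V_ny_n$ and $V_ny_n'$ after $B^+$ have conditional mean zero. Finally, $Z'_B$ and $Z'_{B^+}$ have the same laws as $Z_B$ and $Z_{B^+}$.
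\end{proof}

We often sum by parts as follows. If $x_{n+1}=\omega(x_n+r_n)$ with $|\omega|=1$, $\omega\neq1$, and $v_n\ge0$ is nonincreasing, then
\begin{equation}\label{eq:abel}
\Big|\sum_{n=m}^Mv_nx_n\Big|\le\frac1{|1-\omega|}\Big(2v_m\max_{m\le n\le M+1}|x_n|+\Big|\sum_{n=m}^Mv_nr_n\Big|\Big).
\end{equation}

For the rest of this section fix $\rho\in(0,1]$, and put
\[
a_n=\lambda_n/\rho,\qquad I_\rho=\{k\in(0,\pi):\rho/4\le\sin k\le4\rho\}.
\]
Each successive block is the shortest interval with $\sum_Ba_n^2\ge1$, or all remaining sites if there is no such interval. Write $a_B=a_{\min B}$. Let $\Theta=\im\sum_{n\le N}(\xi_n-b_n)$, which has the form required by Lemma \ref{lem:block}. By \eqref{eq:gbound}, $|\im(\xi_n-V_ng_n)|\le C\min(a_n,a_n^2)$ on $I_\rho$, while the $V_ng_n-b_n$ are martingale differences of size at most $Ca_n$. Hence
\begin{equation}\label{eq:crude}
\|\Theta_B(k)\|+\|D_B(k)\|\le C\max(1,a_B),\qquad k\in I_\rho .
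\end{equation}

From now on in this section $\alpha\le\frac12$. Then $a_n^2\ge1/n$, so $\min B^+\le4\min B$ and $a_B/2\le a_{B^+}\le a_B$. Call $B$ \emph{good} if $a_B^2\le c_0\rho$. We fix $c_0$ so small that a good block is not the first one, and that $4Aa_n\le\frac12$ and $a_n\le1$ for $n\ge\min B^-$. In the remaining lemmas $B$ is good and $a=a_B$. The lengths of $B^-$, $B$ and $B^+$ are then comparable to $a^{-2}$.

We also fix a real $h\in L^2$ supported in $\{\rho/2\le\sin k\le2\rho\}$ and write $[h]=[h]_\rho$. Note that
\begin{equation}\label{eq:h}
\|h\|_1\le C\rho^{1/2}\|h\|_2\le C\rho[h].
\end{equation}
Let $\tilde\chi$ be a smooth cutoff supported in the interior of $I_\rho$, equal to $1$ on the support of $h$, with $|\tilde\chi^{(r)}|\le C_r\rho^{-r}$.

\subsection{The influence of a block on distant sites}

\begin{lemma}\label{lem:far}
For $k\in I_\rho$ and $\kappa\ge0$,
\begin{equation}\label{eq:u}
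|u_B(k)|\le C\Big(a+\frac{a^2}{|\sin2k|}\Big),\qquad|u_B(k+i\kappa)|\le Ce^{-c\kappa/a^2}.
\end{equation}
Moreover, $|\int hu_B\,dk|\le C\min(a\|h\|_2,\,a^2[h])$.
\end{lemma}

\begin{proof}
\emph{Real $k$.} We may assume that $\epsilon=a+a^2/|\sin2k|$ is small. Start two solutions $w_n,w_n'$ at $m=\max B^++1$ from arbitrary points of the unit circle. We first show that they coalesce, using a negative moment of the Pr\"ufer radius as is common in localization proofs.

Let $U_n=\prod_{m\le l<n}|1-V_lg_l|^{-1}$. Since $|1-V_ng_n|^2=1-2t_n\sin\varphi_n+2t_n^2(1-\cos\varphi_n)$,
\[
\E[U_{n+1}|\cF_{n-1}]=U_n\Big(1+\tau_n\re\big(-\tfrac14+w_n-\tfrac34w_n^2\big)+O(a_n^3)\Big).
\]
For $p=1,2$, apply \eqref{eq:abel} with $x_n=\E U_nw_n^p$, $\omega=\zeta^{2p}$, $v_n=\tau_n$ and $r_n=O(\tau_n\E U_n)$. Here $|1-\omega|\ge|\sin2k|$ and $\tau_n\asymp a_n^2$. If $Q=\max_{n\le N+1}\E U_n+\sum_{n=m}^N\tau_n\E U_n$, we obtain
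\[
\E U_{M+1}+\tfrac14\sum_{n=m}^M\tau_n\E U_n\le1+C\epsilon Q\qquad(M\le N).
\]
So $Q\le5(1+C\epsilon Q)$, and $Q\le10$ for small $\epsilon$. By \eqref{eq:diff}, $|w_n-w_n'|\le2\min(1,U_nU_n')\le U_n+U_n'$. Thus $\sum\tau_n\E|w_n-w_n'|\le20$.

Taylor expansion gives
\[
\E(\xi_n-\xi_n')=\tau_n\E(w_n-w_n')-\tfrac12\tau_n\E(w_n^2-w_n'^2)+O(a_n^3\E|w_n-w_n'|).
\]
Apply \eqref{eq:abel} to $x_n=\E(w_n^p-w_n'^p)$, for which $r_n=O(\tau_n\E|w_n-w_n'|)$. It shows that $|\sum_{n=m}^N\E(\xi_n-\xi_n')|\le C\epsilon$, uniformly in the starting points. This is the first bound.

\emph{Complex $k$.} Now start at $m=\min B^+$, where $|g_m-g_m'|\le8/\rho$. As $\E V_n=0$, \eqref{eq:diff} gives $\E|g_n-g_n'|\le C\rho^{-1}e^{-(2\kappa-Ca^2)(n-m)}$. Also $|\E(\xi_n-\xi_n')|\le C\lambda_n^2\rho^{-1}\E|g_n-g_n'|$. If $\kappa\ge C'a^2$ with $C'$ large, summing over $n-m\ge|B^+|$ gives the second bound. For smaller $\kappa$ it follows from $|u_B|\le4\pi$.

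\emph{The integral.} The first bound and $|u_B|\le4\pi$ give $\|\tilde\chi u_B\|_2\le Ca$, so $|\int hu_B|\le Ca\|h\|_2$. Next write $\int hu_B=\int h\tilde\chi u_B$ and expand $h$ in a Fourier series. Let $\ell=c/(2a^2)$, with $c$ from \eqref{eq:u}. The modes with $|m|>\ell$ contribute at most $Ca\ell^{-1/2}[h]\le Ca^2[h]$. For $|m|\le\ell$, apply Green's identity to $u_B$ and $\tilde\chi(k)e^{imk}\sinh(m\kappa)/m$, reading $\sinh(m\kappa)/m$ as $\kappa$ if $m=0$. There is no term at infinity, by \eqref{eq:u} and interior gradient estimates. We get
\[
\Big|\int\tilde\chi e^{imk}u_B\,dk\Big|\le C\|\tilde\chi''+2im\tilde\chi'\|_1\int_0^\infty\kappa e^{-\ell\kappa}d\kappa\le C(\rho^{-1}+|m|)\ell^{-2}.
\]
Since $\rho^{-1}\le C\ell$, the Cauchy--Schwarz inequality bounds the contribution of these modes by $C[h]/\ell$.
\end{proof}

\subsection{Cancellation between energies}

Let $\Omega=\{k+i\kappa:k\in I_\rho,\ 0\le\kappa\le\rho\}$. In this subsection $O(x)$ denotes a function that is continuous on $\Omega$, analytic inside, and bounded by $Cx$. Thus $\rho\gamma$ and $w_n$ are $O(1)$. For $n\in J:=B^-\cup B$ and $1\le p\le4$, \eqref{eq:rec} gives
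\begin{equation}\label{eq:delta}
w_{n+1}^p=\zeta^{2p}(w_n^p+\delta_n),\qquad\delta_n=-pb_nw_n^{p-1}(1-w_n)^2+b_n^2Q_p(w_n)+O(a^3),
\end{equation}
where $Q_p$ is a fixed polynomial of degree at most $p+2$. For integers $l\ge0$ put
\[
\langle F\rangle_l=\int hF\zeta^l\,dk,\qquad M_l^2=\sup_F\sum_{r\ge l}|\langle F\rangle_r|^2 ,
\]
the supremum being over such functions with $|F|\le1$ on $\Omega$. The sequence $M_l$ is nonincreasing.

\begin{lemma}\label{lem:M}
$M_0\le C\|h\|_2$ and $\sum_{l\ge0}M_l^2\le C[h]^2$.
\end{lemma}

\begin{proof}
The first bound is Bessel's inequality. Extend $\tilde\chi$ to $\Omega$ as $\sum_{r\le2}\tilde\chi^{(r)}(k)(i\kappa)^r/r!$ times a cutoff in $\kappa/\rho$. The $\bar\partial$ derivative of this extension is at most $C\kappa^2\rho^{-3}$. Stokes' theorem gives
\[
\Big|\int\tilde\chi F\zeta^r\,dk\Big|\le C\rho^{-2}\int_0^\rho\kappa^2e^{-r\kappa}d\kappa\le C\rho(1+\rho r)^{-3}\qquad(r\ge0).
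\]
Let $\Pi_l$ be the projection onto the frequencies $\le-l$. A product of two frequencies greater than $-l/2$ is annihilated by $\Pi_l$, so
\[
\|\Pi_l(h\cdot\tilde\chi F)\|_2\le C\|\Pi_{l/2}h\|_2+\|h\|_2\|\Pi_{l/2}(\tilde\chi F)\|_\infty\le C\|\Pi_{l/2}h\|_2+\frac{C\|h\|_2}{(1+\rho l)^{2}}.
\]
Take the supremum over $F$, square, and sum over $l$.
\end{proof}

\begin{lemma}\label{lem:smooth}
If $F=O(1)$ is nonrandom, $1\le p\le4$ and $l\geq0$, then $\sum_{n\in J}\|\langle Fw_n^p\rangle_l\|^2\le CM_l^2$.
\end{lemma}

\begin{proof}
Let $e_n=\sum_{r\ge0}\|\langle Fw_n^p\rangle_{l+2pr}\|^2$, so that $0\le e_n\le CM_l^2$. The factor $\zeta^{2p}$ in \eqref{eq:delta} shifts $r$ by one. Since $\delta_n=O(a)$ and $\E[\delta_n|\cF_{n-1}]=O(a^2)$, expanding the square gives
\[
e_{n+1}\le e_n-\|\langle Fw_n^p\rangle_l\|^2+Ca^2M_l^2 .
\]
Sum over $n\in J$ and use $|J|a^2\le C$.
\end{proof}

\begin{lemma}\label{lem:second}
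Let $F=O(1)$ be nonrandom, $m_0=\min B^-$, and $\Lambda_n=-\sum_{m=m_0}^{n-1}V_m\langle F\gamma\rangle_{2(n-m)}$. Then
\[
\sum_{n\in B}\|\langle Fw_n\rangle_0-\Lambda_n\|^2+\sum_{n\in B}\Var\langle Fw_n^2\rangle_0\le Ca^2[h]^2 .
\]
\end{lemma}

\begin{proof}
For $p=1,2$, iterating \eqref{eq:delta} gives
\[
\langle Fw_n^p\rangle_0=\langle Fw_{m_0}^p\rangle_{2p(n-m_0)}+\sum_{m=m_0}^{n-1}\langle F\delta_m\rangle_{2p(n-m)} .
\]
The squares of the first term sum over $n\in B$ to at most $CM_{|B^-|}^2\le C[h]^2/|B^-|\le Ca^2[h]^2$. We split $\delta_m$ into monomials.

The terms $b_mw_m^q$ with $q\ge1$ are martingale differences in $m$. By Lemmas \ref{lem:smooth} and \ref{lem:M}, their squared norms sum over $n$ to at most
\[
Ca^2\sum_{l\ge1}\sum_{m\in J}\|\langle F\rho\gamma\,w_m^q\rangle_{2pl}\|^2\le Ca^2[h]^2 .
\]
The terms $b_m^2w_m^q$ with $q\ge1$ obey the same bound, by Cauchy--Schwarz in $m$ and $|J|a^4\le Ca^2$. For each $n$, the remainders $O(a^3)$ contribute at most $Ca^3\sum_{l\le|J|}M_l\le Ca^2[h]$. This suffices because $|B|\le Ca^{-2}$.

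Two terms do not contain $w_m$. The term $-b_m$ occurs only for $p=1$, and gives $\Lambda_n$. The term $Q_p(0)b_m^2$ gives a sum of independent variables, with variance at most $Ca^4M_0^2$. Its mean matters only for $p=1$. In that case $|1-\zeta^2|\ge c\rho$, so by \eqref{eq:abel} and \eqref{eq:h} the mean is at most $Ca^2\|h\|_1/\rho\le Ca^2[h]$.
\end{proof}

\begin{lemma}\label{lem:near}
We have $\sd\int h\Theta_B\,dk\le Ca\|h\|_2$. If $h(\pi-k)=h(k)$, then also $\sd\int h\Theta_B\,dk\le Ca^2[h]$.
\end{lemma}

\begin{proof}
Sums over $n$ run through $B\cap[1,N]$. Expand
\begin{equation}\label{eq:xi}
\xi_n-b_n=-b_nw_n+\tfrac12b_n^2(1-w_n)^2+\tfrac13b_n^3(1-w_n)^3+O(a^4).
\end{equation}
The term $b_n^2$ is real and does not contribute. The independent terms $b_n^3$ and the remainder contribute at most $Ca^2\|h\|_1$ to the standard deviation. For $q\ge1$ and $r=2,3$, Lemma \ref{lem:smooth} and Cauchy--Schwarz give $\|\sum_n\langle b_n^rw_n^q\rangle_0\|\le Ca^{r-1}\|h\|_2$. The first term is a martingale difference, so the same lemma gives
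\begin{equation}\label{eq:mart}
\Big\|\sum_n\langle b_nw_n\rangle_0\Big\|\le Ca\|h\|_2 .
\end{equation}
This proves the first claim. For the second we must improve the bounds for $b_nw_n$, $b_n^2w_n$ and $b_n^2w_n^2$.

Use Lemma \ref{lem:second} with $F=\rho\gamma$. The function $h\gamma^2$ is real and even about $\pi/2$, while $\sin2lk$ is odd about $\pi/2$. Hence $\im\Lambda_n=0$, and
\[
\Big\|\im\sum_n\langle b_nw_n\rangle_0\Big\|^2\le Ca^2\sum_n\|\im\langle Fw_n\rangle_0\|^2\le Ca^4[h]^2 .
\]
In the other two terms, replacing $X_n^2$ by $\eta^2$ removes a martingale of norm at most $Ca^2\|h\|_2$, by Lemma \ref{lem:smooth}. We are left with $\sum_na_n^2\langle Fw_n^p\rangle_0$, where now $F=(\rho\gamma)^2$. By Lemma \ref{lem:second}, its standard deviation is at most $Ca^3|B|^{1/2}[h]+\|\sum_na_n^2\Lambda_n\|$. By \eqref{eq:abel}, the coefficient of each $X_m$ in the last sum is at most $Ca^3\|h\|_1/\rho$. Both contributions are therefore at most $Ca^2[h]$.
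\end{proof}

\section{Fluctuation asymptotics}

\subsection{Proof of Proposition \ref{p:as}}

For $M\ge2N$, let $\Delta_{N,M}(f)$ be the change in $\Tr f(H_M)$ caused by cutting the bond $(N,N+1)$. Then $|\Delta_{N,M}(f)|\le\|f'\|_1$. For a polynomial $P$ and large $N$, $\Delta_{N,M}(P)$ is a fixed polynomial in the $V_n$ with $|n-N|\le\deg P$. Its oscillation over all admissible potentials is thus $O(N^{-\alpha})$. Approximating $f'$ by polynomials in $L^1$, we see that the oscillation of $\Delta_{N,M}(f)$ is at most some $\epsilon_N\to0$, uniformly in $M\ge2N$. The two halves of the cut matrix are independent, so
\[
\big|\E[S_M(f)|\cF_N]-S_N(f)\big|\le\epsilon_N\qquad(M\ge2N).
\]
Let $S$ be a weak $L^2$ limit of a subsequence of $S_M(f)$. The inequality defines a closed convex set, so $|\E[S|\cF_N]-S_N(f)|\le\epsilon_N$. By martingale convergence, $\E[S|\cF_N]\to S$ almost surely and in $L^2$. \qed

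\subsection{Proof of Proposition \ref{p:count}}

For $E=2\cos k$, take $\rho=\sin k$. Lemmas \ref{lem:phase} and \ref{lem:block} and \eqref{eq:crude} give the claim, since $\sum_{\min B\le N}\max(1,a_B^2)\le1+G_1/\rho^2$ and $\Var\sum_{n\le N}t_n\le CG_1/\rho^2$.

Now let $E=2+d$; the case $E<-2$ is symmetric. Set $V_n=0$ for $n>N$, and divide $\N$ into cells $Q$ of length $q=\lceil d^{-1/2}\rceil$. Let $W_Q$ be the largest modulus of a partial sum of the $V_n$ in $Q$. Summation by parts gives, for real $u$ and with all norms taken inside $Q$,
\[
\sum_QV_nu_n^2\le W_Q\big(q^{-1}\|u\|_2^2+4\|u\|_2\|\nabla u\|_2\big)\le\tfrac12\|\nabla u\|_2^2+(q^{-1}W_Q+8W_Q^2)\|u\|_2^2 .
\]
The form $\|\nabla u\|_2^2$ has eigenvalues $4\sin^2(\pi l/2q)\ge4l^2/q^2$, $0\le l<q$. Let $n_Q$ count the $l\ge0$ with $2l^2+1\le qW_Q+8(qW_Q)^2$. By Neumann bracketing, the restriction of $H_N$ to a union of consecutive cells has at most $\sum n_Q$ eigenvalues in $[E,\infty)$.

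The $n_Q$ are independent. They vanish when $qW_Q\le\frac14$, and $n_Q\le CqW_Q$. By the Burkholder--Davis--Gundy inequality,
\[
\E n_Q^2\le C\E(qW_Q)^{2j}\le Cq^{2j}\Big(\sum_{n\in Q,\,n\le N}\lambda_n^2\Big)^j\le Cq^{3j-1}\sum_{n\in Q,\,n\le N}\lambda_n^{2j}.
\]
Collect consecutive cells into groups, ending a group as soon as its sum of $\E n_Q^2$ reaches $1$. There are at most $1+\sum_Q\E n_Q^2$ groups. Since $n_Q\le n_Q^2$, each group satisfies $\E(\sum n_Q)^2\le2+3\sum\E n_Q^2$. Cutting two bonds shows that resampling a group changes $\cN_N(E)$ by at most $4+\sum(n_Q+n_Q')$. The Efron--Stein inequality now gives
\[
\Var\cN_N(E)\le C\Big(1+\sum_Q\E n_Q^2\Big)\le Cd^{-2\beta_j}G_j .
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{p:var}}

The part of \eqref{eq:count} with $|E|>2$ is handled by Proposition \ref{p:count} and Minkowski's inequality. By Lemma \ref{lem:phase}, the rest equals
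\[
\int_0^\pi h_f(k)\,\pi\cN_N(2\cos k)\,dk=\text{const}+L(f)\sum_{n\le N}V_n+\int h_f\Theta\,dk+O(\|h_f\|_1).
\]
So we need to bound $\sd\int h_f\Theta\,dk$.

Let $\rho$ and $h$ be as in Section 3. For every block,
\[
\Big\|\int hD_B\,dk\Big\|\le Ca_B\|h\|_2,\qquad\text{and}\qquad\Big\|\int hD_B\,dk\Big\|\le Ca_B^2[h]\quad\text{if }h(\pi-k)=h(k).
\]
For good blocks this follows from Lemmas \ref{lem:block}, \ref{lem:far} and \ref{lem:near}. For the others it follows from \eqref{eq:crude}, \eqref{eq:h} and $\rho\le Ca_B^2$. Since $a_1\ge1$ and $a_B^{2j-2}\le\sum_{n\in B^-}a_n^{2j}$, we have $\sum_{\min B\le N}a_B^{2j-2}\le2\rho^{-2j}G_j$. Hence, in the two cases respectively,
\begin{equation}\label{eq:scale}
\sd\int h\Theta\,dk\le C\rho^{-2}\|h\|_2\sqrt{G_2},\qquad\sd\int h\Theta\,dk\le C\rho^{-3}[h]_\rho\sqrt{G_3}.
\end{equation}
If $f$ is odd, each $\chi_\rho h_f$ is even about $\pi/2$. Summing over $\rho$ proves the proposition for $j=3$.

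For $j=2$ we must show that $\Var\int h\Theta\,dk\le CG_2\|h/\sin^2k\|_2^2$, which needs some orthogonality between scales. By \eqref{eq:scale} we may assume that $h$ is supported in $\{\sin k\le\frac18\}$. Assign to each such $k$ the dyadic $\rho$ with $\rho/2<\sin k\le\rho$, and let $n_\rho$ be the first site of the first good block at that scale. Write
\[
\Theta=Z-\im W,\qquad W(k)=\sum_{n_\rho\le n\le N}b_nw_n .
\]

\emph{The term $Z$.} Lemma \ref{lem:block} applies to $Z$. On a good block, \eqref{eq:xi} shows that $Z_B=\im\sum\tau_n(w_n-\frac12w_n^2)$ up to an error of norm $Ca$. By \eqref{eq:abel}, \eqref{eq:delta} and $\|\sum\tau_n\delta_n\|\le Ca^2$, we get $\|Z_B\|\le C(a+a^2/\rho)$. By \eqref{eq:u}, the increment $D_B$ of $Z$ obeys the same bound. On the other blocks $\|D_B\|\le C\max(1,a_B)$. In all cases, with $\lambda=\lambda_{\min B}$,
\[
\|D_B(k)\|^2\le C|B|\frac{\lambda^4v_\lambda(k)^2}{\sin^4k},\qquad v_\lambda(k)=1+\min\Big(\frac{\sin k}\lambda,\frac\lambda{\sin^2k}\Big).
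\]
The blocks meeting $[2^l,2^{l+1})$ lie in $[2^{l-2},2^{l+3}]$. So the martingale increment of $Z(k)$ across $[2^l,2^{l+1})$ has norm at most $C2^{l/2}\lambda^2v_\lambda(k)/\sin^2k$, where now $\lambda=\lambda_{2^l}$. Moreover $\int v_\lambda^2\,dk\le C$ uniformly in $\lambda$. Integrating against $|h|$, using Cauchy--Schwarz, and summing the squares over $2^l\le N$, we obtain the required bound for $\int hZ\,dk$.

\emph{The term $W$.} By \eqref{eq:mart}, the restriction $h_\rho$ of $h$ to one scale satisfies $\|\int h_\rho W\|^2\le C\rho^{-4}\|h_\rho\|_2^2G_2$. This takes care of pairs of comparable scales in $\|\int hW\|^2$.

Now let $k,k'$ have scales $\rho\le\rho'/100$, with primes referring to $k'$. Then $n_\rho\ge n_{\rho'}$. Put $x_n^{(q)}=\E\,w_n^q\overline{w_n'}$ for $0\le q\le4$. For $n\ge n_\rho$,
\[
x^{(q)}_{n+1}=\omega_q(x_n^{(q)}+r^{(q)}_n),\qquad\omega_q=e^{2iqk-2ik'},\qquad|1-\omega_q|\ge\rho'/2,\qquad |r_n^{(q)}|\le Ca_n^2 .
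\]
By \eqref{eq:rec}, $r_n^{(1)}$ equals $O(a_na_n'+a_n^4)$ plus a linear combination of the $a_n^2x_n^{(q)}$ and $a_n^3x_n^{(q)}$, with bounded coefficients independent of $n$. Two applications of \eqref{eq:abel}, together with $a_n^2\le\rho$, give
\[
\Big|\sum_{n_\rho\le n\le N}\lambda_n^2x_n^{(1)}\Big|\le\frac C{\rho'}+C\sum_{n_\rho\le n\le N}\lambda_n^2\Big(\frac{a_na_n'}{\rho'}+\frac{a_n^4}{\rho'^2}\Big)\le\frac{CG_2}{\rho\rho'^2}.
\]
Thus $\sin^2k\,\sin^2k'\,|\E\,W(k)\overline{W(k')}|\le CG_2/\max(\sin k,\sin k')$. The kernel $1/\max(\sin k,\sin k')$ is bounded on $L^2(0,\pi)$ by Hardy's inequality, and this finishes the proof. \qed

\subsection{Proof of Proposition \ref{p:bv}}\label{sec:bv}

Here $G_1\to\infty$. In the first two steps constants may depend on the energies. For real $k$,
\begin{equation}\label{eq:phi}
\varphi_{n+1}=\varphi_n+2k+2t_n(1-\cos\varphi_n)+t_n^2(2\sin\varphi_n-\sin2\varphi_n)+O(\lambda_n^3).
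\end{equation}
Call a sequence \emph{negligible} if its sum over any interval $J$ has norm at most $C\lambda_{\min J}(1+\sum_J\lambda_n^2)$. Its sum over $[1,N]$ is then $o(G_1)$ in $L^2$. Call a bounded sequence $x_n$ \emph{oscillating} if it is a finite sum of bounded sequences satisfying $x_{n+1}=\omega x_n+O(\lambda_n)$ with $|\omega|=1$, $\omega\ne1$. In that case $\lambda_n^2x_n$ is negligible, by \eqref{eq:abel}. So are terms of size $O(\lambda_n^3)$ and martingale differences of size $O(\lambda_n^2)$.

Suppose $k=\pi/2$, and let $\mathsf s(\varphi)=\sqrt{1+\cos^2\varphi}$. Smooth functions of $\varphi_n$ that change sign under $\varphi\mapsto\varphi+\pi$ are oscillating. So if $\Phi'$ is smooth and $\pi$-periodic, Taylor's formula gives
\begin{equation}\label{eq:ito}
\Phi(\varphi_{n+1})-\Phi(\varphi_n)=\int_0^\pi\Phi'+2t_n(1-\cos\varphi_n)\Phi'(\varphi_n)+2\tau_n\big(\mathsf s(\mathsf s\Phi')'\big)(\varphi_n)+\text{negligible}.
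\end{equation}

\emph{Step 1: martingale approximation.} Let $Y_n(k)=1-\cos\varphi_n$ for $k\ne\pi/2$, and $Y_n(\pi/2)=\mathsf M(1-\cos\varphi_n)/\mathsf s(\varphi_n)$. We claim that, for $E=2\cos k$,
\begin{equation}\label{eq:approx}
\Big\|\cN_N(E)-\E\cN_N(E)-\nu(E)\sum_{n\le N}V_nY_n(k)\Big\|^2=o(G_1).
\end{equation}
Apply Lemma \ref{lem:block} to $Z=\sum(\im\xi_n-t_nY_n)$, with blocks satisfying $T\le\sum_B\lambda_n^2\le T+1$. For $k\ne\pi/2$ the summands are negligible, by \eqref{eq:phi}. For $k=\pi/2$ use \eqref{eq:ito} with $\Phi'=\mathsf M/\mathsf s$. The $\tau_n$ term then vanishes, and $\Phi(\varphi)-\varphi$ is periodic. In both cases $\sd Z_B$ is at most an absolute constant plus $C(T+2)\lambda_{\min B}$. Since $|u_B|\le4\pi$, we get $\limsup\Var Z/G_1\le C/T$. Letting $T\to\infty$ and using Lemma \ref{lem:phase} proves \eqref{eq:approx}.

\emph{Step 2: covariances.} By the \emph{average} of $x_n$ we mean the limit in probability of $G_1^{-1}\sum_{n\le N}\lambda_n^2x_n$. Oscillating sequences have average zero. We claim that $Y_n(k)Y_n(k')$ has average $\Gamma(2\cos k,2\cos k')$. Write $\tilde\varphi_n$ for the phase at $k'$.

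If $k,k'\ne\pi/2$, then up to oscillating terms
\[
Y_n(k)Y_n(k')=1+\tfrac12\cos(\varphi_n-\tilde\varphi_n)+\tfrac12\cos(\varphi_n+\tilde\varphi_n).
\]
The average is $\frac32$ if $k'=k$, and $1$ if $k'\notin\{k,\pi-k\}$. If $k'=\pi-k$, put $\vartheta_n=\varphi_n+\tilde\varphi_n$. Up to oscillating terms, $(2-\cos\varphi_n-\cos\tilde\varphi_n)^2=5+\cos\vartheta_n$, and multiplication by a smooth periodic function of $\vartheta_n$ preserves oscillation. For smooth $2\pi$-periodic $\Phi$, \eqref{eq:phi} therefore shows that $\Phi(\vartheta_{n+1})-\Phi(\vartheta_n)$ equals
\[
2\tau_n(5+\cos\vartheta_n)\Phi''(\vartheta_n)
\]
plus a negligible term and a martingale difference of size $O(\lambda_n)$. Summing, we see that $(5+\cos\vartheta_n)\Phi''(\vartheta_n)$ has average zero. The mean of $(5+\cos\vartheta)^{-1}$ over a period is $1/\sqrt{24}$, so we may take $\Phi''=1-\sqrt{24}/(5+\cos\vartheta)$. Thus $\cos\vartheta_n$ has average $\sqrt{24}-5$, which gives the value $\sqrt6-\frac32$.

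Now let $k=\pi/2$. Up to oscillating terms, $Y_n(k)^2=\mathsf M^2$, and $Y_n(k)Y_n(k')=\mathsf M/\mathsf s(\varphi_n)$ for $k'\ne k$. Let $q=1/\mathsf s-\mathsf M/\sqrt2$. Since $\int_0^\pi\mathsf s^{-2}=\pi/\sqrt2$, we have $\int_0^\pi q/\mathsf s=0$. Hence $\mathsf s(\mathsf s\Phi')'=q$ has a $\pi$-periodic solution. Summing \eqref{eq:ito} shows that $q(\varphi_n)$ has average zero, so $\mathsf M/\mathsf s(\varphi_n)$ has average $\mathsf M^2/\sqrt2$.

\emph{Step 3: conclusion.} For $|E|>2$, Proposition \ref{p:count} gives $\Var\cN_N(E)=O(G_2)=o(G_1)$, so \eqref{eq:approx} holds there too, with the sum omitted. By the same proposition, the norm in \eqref{eq:approx} is at most $C\sqrt{G_1}\,|4-E^2|^{-1/2}$, with $C$ independent of $E$. For $f\in\cB_1$, Minkowski's inequality and dominated convergence give
\[
\Big\|S_N(f)-\sum_{n\le N}V_nY_n^f\Big\|=o(\sqrt{G_1}),\qquad Y_n^f=\int_{(-2,2)} Y_n\big(\arccos\tfrac E2\big)\,\nu(E)\,df(E).
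\]
The $Y_n^f$ are uniformly bounded and $\cF_{n-1}$-measurable. By Step 2 and bounded convergence, the conditional variance $\eta^2\sum_{n\le N}\lambda_n^2(Y_n^f)^2$, divided by $G_1$, tends to $\sigma_1(f)^2$ in $L^1$. This gives the convergence of the variance. The martingale central limit theorem \cite[Corollary 3.1]{HH} gives the Gaussian limit, its Lindeberg condition being automatic for bounded increments. \qed

\begin{thebibliography}{99}

\bibitem{BGW} J.~Breuer, Y.~Grinshpon and M.~J.~White, \emph{Spectral fluctuations for Schr\"odinger operators with a random decaying potential}, Ann. Henri Poincar\'e \textbf{22} (2021), 3763--3794; arXiv:1912.05254.

\bibitem{DSS} F.~Delyon, B.~Simon and B.~Souillard, \emph{From power pure point to continuous spectrum in disordered systems}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{42} (1985), 283--309.

\bibitem{DG} B.~Derrida and E.~Gardner, \emph{Lyapounov exponent of the one dimensional Anderson model: weak disorder expansions}, J. Physique \textbf{45} (1984), 1283--1295.

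\bibitem{Dolai} D.~R.~Dolai, \emph{Central limit theorem for the random variables associated with the IDS of the Anderson model on lattice}, preprint.

\bibitem{GW} Y.~Grinshpon and M.~White, \emph{Spectral fluctuations for the multi-dimensional Anderson model}, arXiv:2010.08972.

\bibitem{HH} P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application}, Academic Press, 1980.

\bibitem{KW} M.~Kappus and F.~Wegner, \emph{Anomaly in the band centre of the one-dimensional Anderson model}, Z. Phys. B \textbf{45} (1981), 15--21.

\bibitem{Kato} T.~Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem{Killip} R.~Killip, \emph{Gaussian fluctuations for $\beta$ ensembles}, Int. Math. Res. Not. (2008).

\bibitem{KS} R.~Killip and M.~Stoiciu, \emph{Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles}, Duke Math. J. \textbf{146} (2009), 361--399.

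\bibitem{KP} W.~Kirsch and L.~Pastur, \emph{On the analogues of Szeg\H o's theorem for ergodic operators}, Sb. Math. \textbf{206} (2015), 93--119.

\bibitem{KLS} A.~Kiselev, Y.~Last and B.~Simon, \emph{Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Comm. Math. Phys. \textbf{194} (1998), 1--45.

\bibitem{KN} S.~Kotani and F.~Nakano, \emph{Poisson statistics for 1d Schr\"odinger operators with random decaying potentials}, Electron. J. Probab. \textbf{22} (2017), no.~69.

\bibitem{KVV} E.~Kritchevski, B.~Valk\'o and B.~Vir\'ag, \emph{The scaling limit of the critical one-dimensional random Schr\"odinger operator}, Comm. Math. Phys. \textbf{314} (2012), 775--806.

\bibitem{MMMN} T.~Mashiko, Y.~Marui, N.~Maruyama and F.~Nakano, \emph{Eigenvalue fluctuations of 1-dimensional random Schr\"odinger operators}, arXiv:2209.04608.

\bibitem{Nakano} F.~Nakano, \emph{Fluctuation of density of states for 1d Schr\"odinger operators}, arXiv:1605.06030.

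\bibitem{PS} L.~Pastur and M.~Shcherbina, \emph{Szeg\H o-type theorems for one-dimensional Schr\"odinger operator with random potential (smooth case)}, arXiv:1809.04813.

\bibitem{ST} M.~Shcherbina and B.~Tirozzi, \emph{Central limit theorem for fluctuations of linear eigenvalue statistics of large random graphs}, arXiv:0911.5684.

\bibitem{Simon} B.~Simon, \emph{Some Jacobi matrices with decaying potential and dense point spectrum}, Comm. Math. Phys. \textbf{87} (1982), 253--258.

\end{thebibliography}

\end{document}
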